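\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Lu}{L^1_{\rm unif}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Im}{\operatorname{Im}}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

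\begin{document}

\title[Convergence of Spectral Shift Functions]{Necessary and Sufficient Conditions for Weak Convergence of Spectral Shift Functions in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the spectral shift function of two Schr\"odinger operators on $(0,R)$ converges to the half-line spectral shift function as $R\to\infty$. The background potential is uniformly locally integrable, and the perturbation $V$ is subject only to the trace class condition needed to state Krein's trace formula. With a Dirichlet condition at $R$, convergence holds if and only if the perturbed operator is bounded from below. With any other separated boundary condition, it holds if and only if $\int_x^{x+h}V\to0$ as $x\to\infty$, uniformly in $h\in[0,1]$. The convergence is then weak convergence in $L^1$, and asymptotically the finite interval function takes only the two integer values adjacent to its limit.

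We also characterize the semibounded backgrounds for which the Dirichlet result is true, prove convergence for all self-adjoint boundary conditions on $(-R,R)$, and find the optimal weights when $V$ is integrable.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper concerns the infinite volume limit of spectral shift functions for
\begin{equation}\label{1.1}
\tau^{(0)}=-\frac{d^2}{dx^2}+W(x),\qquad \tau=-\frac{d^2}{dx^2}+W(x)+V(x).
\end{equation}
Let $\xi$ be the spectral shift function of the corresponding half-line operators $(H,H^{(0)})$, and let $\xi_R$ be that of their restrictions $(H_R,H_R^{(0)})$ to $(0,R)$. The convergence theorems for $\xi_R$ known to us require $V$ to be integrable at infinity. Our aim is to replace this requirement by conditions that are necessary as well as sufficient, and to describe the mode of convergence precisely.

We begin with the history of the problem. Kirsch \cite{Ki87} found that in dimensions $n\geq2$ the finite volume spectral shift function of a compactly supported potential can be unbounded in the size of the box at every positive energy. In any dimension it is integer-valued, whereas $\xi$ usually is not, so some averaging is required. Geisler, Kostrykin, and Schrader \cite{GKS95} proved convergence of the integrated spectral shift functions for $V\in\ell^1(L^2)$. Hislop and M\"uller \cite{HM10} did so for compactly supported $V\geq0$ and Kato class backgrounds.

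On the half-line, with $W=0$, $(1+x)V\in L^1$, and Dirichlet conditions, Borovyk and Makarov \cite{BM12} proved vague convergence of $\xi_R$, as well as pointwise convergence of its Ces\`aro means. They started from the formula
\begin{equation}\label{1.2}
\xi_R(k^2)=\lfloor kR/\pi\rfloor-\lfloor(kR+\delta_R(k))/\pi\rfloor,
\end{equation}
where $\delta_R$ is the phase shift of the truncated potential. Gesztesy and Nichols \cite[Theorem 4.12]{GN12} then showed, for $V\in L^1$ and all separated boundary conditions, that
\begin{equation}\label{1.3}
\lim_{R\to\infty}\int_\R\frac{\xi_R(\lambda)\,d\lambda}{\lambda^2+1}\,f(\lambda)
=\int_\R\frac{\xi(\lambda)\,d\lambda}{\lambda^2+1}\,f(\lambda)
\end{equation}
whenever $f$ is bounded and continuous almost everywhere. Their method allows $W\in L^1$, and an abstract version of it is given in \cite{GN12b}. Murphy and Nichols \cite{MN17} and Connard, Ingimarson, Nichols, and Paul \cite{CINP} extended \eqref{1.3} to all coupled boundary conditions on $(-R,R)$, again for $V\in L^1$. In a different direction, Dietlein, Gebert, and M\"uller \cite{DGM19} proved convergence for random backgrounds at energies in the region of localization.

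Our standing assumption on the perturbation is
\begin{equation}\label{T}
f(H)-f(H^{(0)})\ \text{ is trace class for all } f\in C_0^\infty(\R). \tag{T}
\end{equation}
Without it the trace formula defining $\xi$ has no meaning. It holds, for instance, if the resolvent difference is trace class. For uniformly locally integrable $W$, our principal result, Theorem \ref{main}, states that $\xi_R\to\xi$ vaguely if and only if
\begin{equation}\label{1.4}
\begin{cases}
H\text{ is bounded from below}&\text{(Dirichlet condition at $R$)},\\[1mm]
\displaystyle\lim_{x\to\infty}\sup_{0\leq h\leq1}\bigg|\int_x^{x+h}V(y)\,dy\bigg|=0&\text{(any other condition at $R$)}.
\end{cases}
\end{equation}
Thus the boundary condition at the receding endpoint matters. There are resolvent comparable pairs for which $\xi_R\to\xi$ with the Dirichlet condition and with no other. On the other hand, $V(x)=\sin(x^3)$ gives convergence for all boundary conditions and all bounded backgrounds (Example \ref{ex}).

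Section \ref{s2} collects facts on quadratic forms and Green's functions. Section \ref{s3} proves convergence of resolvent differences. The Birman--Schwinger determinants used in \cite{GN12} need not exist here, so in the Dirichlet case we recover the boundary term in Krein's resolvent formula from the half-line resolvent itself. Section \ref{s4} proves \eqref{1.4} and strengthens \eqref{1.3} in three further ways.

First, all bounded Borel functions $f$ are allowed in \eqref{1.3} when the pair is resolvent comparable and satisfies \eqref{1.4}. Under \eqref{T} and \eqref{1.4} alone, the same is true for compactly supported $f$. Second, we obtain the limiting distribution of the values of $\xi_R$. For bounded Borel sets $S$ and $k\in\Z$,
\begin{align}
\lim_{R\to\infty}|\{\lambda\in S\,|\,\xi_R(\lambda)=k\}|&=\int_S(1-|\xi-k|)_+\,d\lambda,\label{1.5}\\
\lim_{R\to\infty}\int_S|\xi_R-\xi|\,d\lambda&=2\int_S\{\xi\}(1-\{\xi\})\,d\lambda,\label{1.6}
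\end{align}
where $\{\xi\}$ is the fractional part of $\xi$. In the setting of \cite{BM12} this behavior can be read off from \eqref{1.2}, but no such formula is available for a general background. Third, for $V\in L^1$ the weight $(\lambda^2+1)^{-1}$ can be replaced by any nonincreasing $w$ with $\int^\infty w(\lambda)\lambda^{-1/2}d\lambda<\infty$, and this is optimal.

The first and third improvements also hold on the line, for all self-adjoint boundary conditions at $\pm R$, under the second condition in \eqref{1.4} at $\pm\infty$. Necessity and \eqref{1.5}, \eqref{1.6} are proved on the half-line only, with $0$ a regular endpoint. Appendix \ref{sA} lists the properties of spectral shift functions that we use. Appendix \ref{sB} shows that the Dirichlet result fails for some semibounded backgrounds, and that the condition \eqref{U} under which we prove it is exactly the right one.

We use the following notation. Scalar products are linear in the second argument, and $u\otimes u=(u,\cdot)u$. The trace class is $\cB_1$, with norm $\|\cdot\|_1$. For self-adjoint $A$, $n_\pm(A)$ is the dimension of the spectral subspace on which $\pm A>0$. We write $U_\pm=\max(\pm U,0)$, and $U\in\Lu$ if $\sup_x\int_x^{x+1}|U|<\infty$. Constants $C$ do not depend on $R$, and $R$ tends to infinity through all real values.

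\section{Preliminaries on Schr\"odinger Operators and Their Green's Functions}\label{s2}

The following is assumed throughout.

\begin{hypothesis}\label{hyp}
Either $\Omega=(0,\infty)$ and $\Omega_R=(0,R)$, or $\Omega=\R$ and $\Omega_R=(-R,R)$, where $R\geq1$. The potentials $V,W\in L^1_{\rm loc}(\ol\Omega)$ are real-valued, and $\tau$, $\tau^{(0)}$ are in the limit point case at the infinite endpoints of $\Omega$. The operators $H$ and $H_R$ are self-adjoint realizations of $\tau$ in $L^2(\Omega)$ and $L^2(\Omega_R)$. On the half-line the boundary conditions are
\begin{equation}\label{bc}
\sin(\alpha)u'(0)+\cos(\alpha)u(0)=0,\qquad \sin(\beta)u'(R)+\cos(\beta)u(R)=0,
\end{equation}
with fixed $\alpha,\beta\in[0,\pi)$; the second applies to $H_R$ only. On the line, $H_R$ carries any self-adjoint boundary conditions, separated or coupled, with coefficients independent of $R$. A superscript $(0)$ refers to the case $V=0$. The operator $H^{(0)}$ is bounded from below.
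\end{hypothesis}

Let $P_R$ be multiplication by $\chi_{\Omega_R}$. Bounded functions of $H_R$ are extended by zero to $L^2(\Omega)$. We set
\[
\xi_R(\lambda)=n_-\big(H_R^{(0)}-\lambda\big)-n_-(H_R-\lambda),
\]
so that $\int f'\xi_R\,d\lambda=\tr[f(H_R)-f(H_R^{(0)})]$ for $f\in C_0^\infty(\R)$. Adding a constant to $W$ only translates the spectral shift functions, and we do so freely. We call the operators \emph{normalized} if $H$, $H^{(0)}$, and all $H_R$, $H_R^{(0)}$ are $\geq I$. Whenever the inverses exist, we write
\[
G=H^{-1},\quad G_R=H_R^{-1},\quad K=G-G^{(0)},\quad K_R=G_R-G_R^{(0)}.
\]

We use some standard facts from \cite{We87}. The functions in $\dom(H)$ with bounded support form a core. For such $u$ one has $G_RHu=u$ for large $R$, so in the normalized case
\begin{equation}\label{strong}
G_R\to G\quad\text{and}\quad G_R^{(0)}\to G^{(0)}\quad\text{strongly}.
\end{equation}
On the half-line, $H$ has simple spectrum, and a nontrivial solution of $\tau\psi=\lambda\psi$ satisfying the boundary condition at $0$ has exactly $n_-(H-\lambda)$ zeros in $(0,\infty)$. If $\beta=0$, every lower bound for $H$ is a lower bound for $H_R$.

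For $s\in[0,1]$, the operator $H_R$ with $V$ replaced by $sV$ has the closed form
\[
q_{R,s}[u]=\int_{\Omega_R}\big(|u'|^2+(W+sV)|u|^2\big)dx+\mathfrak b[u].
\]
Its domain is a subspace of $H^1(\Omega_R)$. Both this subspace and the boundary form $\mathfrak b$ depend only on the boundary conditions, and $|\mathfrak b[u]|\leq C\|u\|_\infty^2$. We shall need the condition
\begin{equation}\label{O}
\lim_{|x|\to\infty}\sup_{0\leq h\leq1}\bigg|\int_x^{x+h}V(y)\,dy\bigg|=0. \tag{O}
\end{equation}
Conditions of this type, and the integration by parts in the next proof, are classical; see \cite{Br59}, \cite{Bi61}.

\begin{lemma}\label{forms}
Assume $W_-\in\Lu$ and \eqref{O}. After any sufficiently large constant is added to $W$,
\begin{equation}\label{coercive}
q_{R,s}[u]\geq\tfrac12\|u'\|^2+\|u\|^2,\qquad R\geq1,\ s\in[0,1],
\end{equation}
and the operators are normalized. Moreover, there are $\varepsilon(S)\to0$ as $S\to\infty$ such that
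\begin{equation}\label{tail}
\bigg|\int_{\Omega_R\setminus\Omega_S}V\ol uv\,dx\bigg|\leq\varepsilon(S)\|u\|_{H^1(\Omega_R)}\|v\|_{H^1(\Omega_R)},\qquad R>S.
\end{equation}
\end{lemma}

\begin{proof}
Let $J\subseteq J'$ be intervals with $|J'|=1$, and let $F$ be absolutely continuous on $J'$. Then $\|F\|_\infty\leq\int_{J'}(|F|+|F'|)$. If the integrals of $U$ over all subintervals of $J$ have modulus at most $M$, integration by parts gives
\[
\bigg|\int_JUF\bigg|\leq M\int_{J'}(|F|+2|F'|).
\]
Cover $\Omega_R$ by unit subintervals with overlap at most two, and sum. The choice $F=\ol uv$ yields \eqref{tail}. The choice $F=|u|^2$ yields
\begin{equation}\label{sobolev}
\|u\|_\infty^2+\int_{\Omega_R}W_-|u|^2+\bigg|\int_{\Omega_R}V|u|^2\bigg|\leq C\|u\|\,\|u\|_{H^1(\Omega_R)},
\end{equation}
and hence \eqref{coercive}. Applying \eqref{coercive} on the cores above shows that $H,H^{(0)}\geq I$.
\end{proof}

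For the rest of this section let $\Omega=(0,\infty)$ and $H\geq I$. Let $\psi_\pm$ be real solutions of $\tau\psi=0$ such that $\psi_-$ satisfies the boundary condition at $0$, $\psi_->0$ on $(0,\infty)$, $\psi_+\in L^2$, and $\psi_+\psi_-'-\psi_+'\psi_-=1$. Put
\begin{equation}\label{defs}
g=\psi_-\psi_+,\quad t=\frac{\psi_+}{\psi_-},\quad m=\frac{\psi_-'}{\psi_-},\quad a(x)=t(x)\int_0^x\psi_-^2.
\end{equation}
Since $t'=-\psi_-^{-2}$ and $\psi_-\notin L^2$, we have $t(x)=\int_x^\infty\psi_-^{-2}>0$. Differentiation gives
\begin{equation}\label{ode}
t'=-t/g,\quad 2gm=1+g',\quad m'+m^2=W+V,\quad a'=g-a/g.
\end{equation}
For $0<x\leq y$, the symmetric integral kernel of $G$ is
\begin{equation}\label{green}
G(x,y)=\psi_-(x)\psi_+(y)=\frac{\psi_+(x)\psi_+(y)}{t(x)}=\sqrt{g(x)g(y)}\,\exp\bigg(-\frac12\int_x^y\frac1g\bigg).
\end{equation}
Write $D_R$ for $G_R$ in the Dirichlet case $\beta=0$. Its kernel is obtained by replacing $\psi_+$ with $\psi_+-t(R)\psi_-$, so that (cf.\ \cite[Lemma 2.1]{GN12})
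\begin{equation}\label{B}
B_R:=P_RGP_R-D_R=t(R)\,(P_R\psi_-)\otimes(P_R\psi_-).
\end{equation}
Thus $0\leq B_R\leq P_RGP_R$ and $\tr B_R=\|B_R\|=a(R)\leq1$. For $\beta\neq0$ and $0\notin\sigma(H_R)$, the same computation gives
\begin{equation}\label{robin}
P_RGP_R-G_R=\Big(1-\frac1{\gamma(R)}\Big)B_R,\qquad \gamma=g\,(m+\cot\beta).
\end{equation}

For $R<R'$ and $\chi=\chi_{(R,R')}$, define
\[
\omega(R,R')=\|\chi G\chi\|,\qquad \kappa(R,R')=a(R)\Big(1-\frac{t(R')}{t(R)}\Big).
\]
Let $X$ be $B_{R'}$ or $P_{R'}GP_{R'}$. Then $0\leq X\leq I$, so $\|\chi X\|^2\leq\|\chi X\chi\|\leq\omega(R,R')$. Since $X-P_RXP_R=\chi X+P_RX\chi$, we obtain
\begin{align}
\Big\|B_{R'}-\frac{t(R')}{t(R)}B_R\Big\|&\leq2\,\omega(R,R')^{1/2},\label{BB}\\
\big|\,\|D_{R'}-D_R\|-\kappa(R,R')\big|&\leq4\,\omega(R,R')^{1/2}.\label{DD}
\end{align}

\begin{definition}
Let $H^{(0)}\geq I$. We say that $H^{(0)}$ satisfies \eqref{U} if, for all sequences $R_n'>R_n\to\infty$,
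\begin{equation}\label{U}
\omega^{(0)}(R_n,R_n')\to0\quad\text{implies}\quad\big\|D^{(0)}_{R_n'}-D^{(0)}_{R_n}\big\|\to0. \tag{U}
\end{equation}
\end{definition}

This is a uniform continuity property of the Dirichlet resolvent as a function of the endpoint. By \eqref{BB} and \eqref{DD}, its conclusion can be replaced by $\kappa^{(0)}(R_n,R_n')\to0$, or by $\|B^{(0)}_{R_n'}-B^{(0)}_{R_n}\|\to0$. The condition is unaffected by adding a constant $E>0$ to $W$. Indeed, this changes $\omega^{(0)}$ by a factor between $(1+E)^{-1}$ and $1$, and it multiplies $D^{(0)}_{R'}-D^{(0)}_R$ on the two sides by $(I+ED^{(0)}_{R'})^{-1}$ and $(I+ED^{(0)}_R)^{-1}$. So \eqref{U} makes sense for every semibounded $H^{(0)}$.

\begin{lemma}\label{background}
$(i)$ If $W_-\in\Lu$, then \eqref{U} holds.\\
$(ii)$ Let $W\in\Lu$ and $b\in\R$. After any sufficiently large constant is added to $W$, the functions $m^{(0)}$, $m^{(0)}+b$, $g^{(0)}$, and $a^{(0)}$ lie between two positive constants on $[2,\infty)$.
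\end{lemma}

\begin{proof}
We omit the superscripts and take $b=0$ in part $(i)$. Apply Lemma \ref{forms} with $V=0$ and $\cot\beta=-1-|b|$. Since $q_{R,0}[\psi_-]=\psi_-(R)^2(m(R)+\cot\beta)$, we get $m\geq1+|b|$ on $[1,\infty)$.

$(i)$ It follows that $\psi_-$ increases on $[1,\infty)$ and that $\int_0^R\psi_-^2\leq C\psi_-(R)^2$. Therefore
\[
\kappa(R,R')\leq a(R)\leq Cg(R),\qquad
\kappa(R,R')=\int_R^{R'}\psi_-^{-2}\int_0^R\psi_-^2\leq C(R'-R).
\]
Let $h=\min(R'-R,\,g(R)/2)$. By \eqref{ode}, $g'\geq-1$ on $[1,\infty)$, so $g\geq h$ on $[R,R+h]$. By \eqref{green}, $G(x,y)\geq e^{-1/2}h$ on $[R,R+h]^2$. Hence $\omega(R,R')\geq e^{-1/2}h^2$, and so $\kappa\leq C\omega^{1/2}$.

$(ii)$ Let $M=\sup_x\int_x^{x+1}|W|$. Since $m'=W-m^2$, the function $m$ increases by at most $M$ within a unit interval. If $m^2\geq M$ throughout $[n,n+1]$, then $m(n+1)\leq m(n)$. Otherwise $m(n+1)\leq M^{1/2}+M$. Thus $m$ is bounded on $[1,\infty)$. The remaining bounds follow from
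\[
g(R)=\int_R^\infty\frac{\psi_-(R)^2}{\psi_-(x)^2}\,dx,\qquad a(R)=g(R)\int_0^R\frac{\psi_-(x)^2}{\psi_-(R)^2}\,dx.\qedhere
\]
\end{proof}

\section{Convergence Results for Resolvent Differences}\label{s3}

We first give two sets of conditions under which $K_R\to K$ in norm, and then pass to the trace norm. The first result uses no information about $V$ other than semiboundedness of $H$ and compactness of $K$.

\begin{lemma}\label{dirichlet}
Let $\Omega=(0,\infty)$, $\beta=0$, and $H,H^{(0)}\geq I$. If \eqref{U} holds and $K$ is compact, then $\|B_R-B_R^{(0)}\|\to0$ and $\|K_R-K\|\to0$.
\end{lemma}

\begin{proof}
Since $K_R=P_RKP_R-(B_R-B_R^{(0)})$, it suffices to prove the first assertion. Compactness gives $\|K(I-P_R)\|\to0$. Hence $\omega(R,\infty)$ and $\omega^{(0)}(R,\infty)$ decrease to the same limit $\delta_0$. If $\delta_0=0$, let first $R'\to\infty$ and then $R\to\infty$ in \eqref{BB}. This shows that $B_R\to0$ in norm, and likewise $B_R^{(0)}\to0$.

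Now suppose $\delta_0>0$ and fix $\delta\in(0,\delta_0)$. Consider any $R<R'$ with $\omega^{(0)}(R,R')=\delta$. As $G^{(0)}$ has a positive kernel, there is $f\geq0$ supported in $[R,R']$ with $\|f\|=1$ and $(f,G^{(0)}f)\geq\delta/2$. Set
\[
Z=\frac{(P_RGf)\otimes(P_RGf)}{(f,Gf)},
\]
and define $Z^{(0)}$ with the same $f$. Since $\|Kf\|\leq\|K(I-P_R)\|$, we have $\|Z-Z^{(0)}\|\to0$ and $\omega(R,R')\to\delta$ as $R\to\infty$, uniformly in the choice of $R'$ and $f$.

Let $c=(\psi_+,f)>0$. Formula \eqref{green} and the monotonicity of $t$ give
\[
P_RGf=c\,P_R\psi_-,\qquad \frac{c^2}{t(R)}\leq(f,Gf)\leq\frac{c^2}{t(R')}.
\]
Thus $[t(R')/t(R)]B_R\leq Z\leq B_R$, and \eqref{BB} implies
\[
B_{R'}-2\,\omega(R,R')^{1/2}I\leq Z\leq B_R.
\]
The same holds with superscripts $(0)$. Comparing $Z$ with $Z^{(0)}$, we conclude that for all such pairs with $R$ large enough,
\begin{equation}\label{sandwich}
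B_{R'}\leq B_R^{(0)}+3\delta^{1/2}I,\qquad B^{(0)}_{R'}\leq B_R+3\delta^{1/2}I.
\end{equation}

The function $\omega^{(0)}$ is continuous and vanishes on the diagonal, and for every $S$ one has $\lim_{R\to\infty}\omega^{(0)}(S,R)\geq\delta_0>\delta$. So for large $R$ we can choose $R^-<R<R^+$ with
\[
\omega^{(0)}(R^-,R)=\omega^{(0)}(R,R^+)=\delta,
\]
and with $R^-\to\infty$ as $R\to\infty$. Applying \eqref{sandwich} to both pairs yields
\[
B^{(0)}_{R^+}-3\delta^{1/2}I\leq B_R\leq B^{(0)}_{R^-}+3\delta^{1/2}I.
\]
By \eqref{U}, $\limsup_{R\to\infty}\|B^{(0)}_{R^\pm}-B_R^{(0)}\|$ tends to zero with $\delta$. This proves the lemma.
\end{proof}

\begin{lemma}\label{oscillating}
Assume $W_-\in\Lu$ and \eqref{O}, and normalize as in Lemma \ref{forms}. Then $\|K_R-K\|\to0$, on the half-line and on the line.
\end{lemma}

\begin{proof}
By \eqref{coercive}, $G_R$ and $G_R^{(0)}$ are uniformly bounded from $L^2(\Omega)$ to $H^1(\Omega_R)$, and hence to $L^\infty(\Omega_R)$. The forms of $H_R$ and $H_R^{(0)}$ have the same domain, so
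\begin{equation}\label{second}
(f,K_Rh)=-\int_{\Omega_R}V\,\ol{G_Rf}\;G_R^{(0)}h\,dx.
\end{equation}
Fix $S$ and let $R>S$. The range of $P_S(G_R-G)$ lies in the two-dimensional space of solutions of $\tau\psi=0$ on $\Omega_S$. Its adjoint tends to zero strongly by \eqref{strong}, so it tends to zero in norm. All norms on that space are equivalent, and therefore
\[
\sup_{\|f\|=1}\|G_Rf-Gf\|_{L^\infty(\Omega_S)}\to0.
\]
The same holds for $G_R^{(0)}$. Hence the contribution of $\Omega_S$ to \eqref{second} converges uniformly in unit vectors $f,h$. By \eqref{tail}, the rest is at most $C\varepsilon(S)$. Thus $K_R$ is Cauchy in norm, and its limit is $K$ by \eqref{strong}.
\end{proof}

Let $\cA$ be the space of $\Phi\in C^\infty(\R)$ such that $|\Phi^{(j)}(\lambda)|\leq C_j(1+|\lambda|)^{-\epsilon-j}$ for some $\epsilon>0$ and all $j\geq0$. The subspace $C_0^\infty(\R)$ is dense in $\cA$ for the norm
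\[
\|\Phi\|_{\cA}=\sum_{j=0}^2\int_\R|\Phi^{(j)}(\lambda)|(1+|\lambda|)^{j-1}d\lambda.
\]
The Helffer--Sj\"ostrand formula \cite[Ch.\ 2]{Da95} provides a complex measure $\nu_\Phi$ on $\C\setminus\R$ such that, for every self-adjoint $A$,
\begin{equation}\label{HS}
\Phi(A)=\int(A-z)^{-1}d\nu_\Phi(z),\qquad\int\frac{d|\nu_\Phi|(z)}{|\Im z|}\leq C\|\Phi\|_{\cA}.
\end{equation}
We set
\[
\Delta_R(\Phi)=\Phi(H_R)-\Phi\big(H_R^{(0)}\big)-P_R\big[\Phi(H)-\Phi(H^{(0)})\big]P_R.
\]
The weakest form of convergence that we consider is
\begin{equation}\label{C}
\lim_{R\to\infty}\int_\R f'\xi_R\,d\lambda=\tr\big[f(H)-f(H^{(0)})\big],\qquad f\in C_0^\infty(\R). \tag{C}
\end{equation}
It makes sense under \eqref{T} even if $H$ is not semibounded. It follows from vague convergence of $\xi_R$ to $\xi$, however the additive constants in these functions are chosen.

\begin{lemma}\label{trace}
Let $\Phi\in\cA$. Then $\|\Delta_R(\Phi)\|_1\leq C\|\Phi\|_{\cA}$. Moreover:\\
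$(i)$ If the operators are normalized and $\|K_R-K\|\to0$, then $\|\Delta_R(\Phi)\|_1\to0$.\\
$(ii)$ If \eqref{T} and \eqref{C} hold, then $\tr\Delta_R(\Phi)\to0$.
\end{lemma}

\begin{proof}
Let $r_z(\lambda)=(\lambda-z)^{-1}$, $z\notin\R$. The range of $r_z(H_R)-P_Rr_z(H)P_R$ consists of solutions of $\tau\psi=z\psi$ on $\Omega_R$. Hence $\Delta_R(r_z)$ has rank at most four, and
\begin{equation}\label{rank}
\|\Delta_R(r_z)\|_1\leq4\|\Delta_R(r_z)\|\leq16/|\Im z|.
\end{equation}
Together with \eqref{HS}, this proves the bound.

$(i)$ The operator $K$ is compact, since each $K_R$ is. We have
\[
r_z(H_R)-r_z\big(H_R^{(0)}\big)=(I-zG_R)^{-1}K_R\big(I-zG_R^{(0)}\big)^{-1}.
\]
The outer factors and their adjoints converge strongly by \eqref{strong}. So the product converges in norm to the compact operator $r_z(H)-r_z(H^{(0)})$, and $\|\Delta_R(r_z)\|\to0$. Now apply \eqref{HS}, \eqref{rank}, and dominated convergence.

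$(ii)$ For $\Phi\in C_0^\infty(\R)$ this is a restatement of \eqref{C}. The uniform bound and density extend it to $\cA$.
\end{proof}

\section{Weak $L^1$-Convergence of Spectral Shift Functions}\label{s4}

We start with an abstract lemma; the notation $\xi(\cdot\,;B,A)$ is that of Appendix \ref{sA}. Let $\cP$ be the set of Lipschitz functions $\varphi:\R\to\R$ with $\varphi(0)=0$ that are affine on each interval $[k,k+1]$, $k\in\Z$. The proof of part $(ii)$ draws on two known ideas: index formulas for spectral shift functions \cite{GM00}, \cite{Pu01}, and the control of boundary values of Herglotz functions by convergence in the upper half-plane, as in \cite{BP00}.

\begin{lemma}\label{abstract}
Let $A_n,A,T_n,T$ be bounded self-adjoint operators in a separable Hilbert space $\cH$, with $A_n\to A$ strongly and $T_n\to T$ in $\cB_1$. Put $\eta_n=\xi(\cdot\,;A_n+T_n,A_n)$ and $\eta=\xi(\cdot\,;A+T,A)$.\\
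$(i)$ One has $\eta_n\to\eta$ weakly in $L^1(\R)$.\\
$(ii)$ If each $A_n$ is compact and $A|_{(\ker A)^\perp}$ has simple spectrum, then $\varphi(\eta_n)\to\varphi(\eta)$ weakly in $L^1(\R)$ for all $\varphi\in\cP$.
\end{lemma}

\begin{proof}
By \eqref{A2}, replacing $T_n$ and $T$ by a fixed $T'$ changes $\eta_n$ and $\eta$ by at most $\|T-T'\|_1+o(1)$ in $L^1$. So we may assume that $T_n=T$, and that $T$ lies in any convenient dense set of self-adjoint trace class operators. Take
\[
T=\Gamma^*J^{-1}\Gamma,
\]
where $\Gamma:\cH\to\C^N$ is bounded and $J$ is an invertible Hermitian matrix. Then $|\eta_n|,|\eta|\leq N$, and all these functions are supported in one compact interval $\Sigma$.

$(i)$ For a polynomial $p$, the operator $p(A_n+T)-p(A_n)$ is a sum of products that contain a factor $T$, so it converges in $\cB_1$. By \eqref{A1}, $\int p'\eta_n\to\int p'\eta$. Polynomials are dense in $L^1(\Sigma)$, which proves $(i)$.

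$(ii)$ For $\Im z>0$ put
\[
L(z)=J+\Gamma(A-z)^{-1}\Gamma^*,\qquad\Theta(z)=(L(z)-i)(L(z)+i)^{-1},
\]
and define $L_n,\Theta_n$ likewise from $A_n$. We use the same symbols for the boundary values on $\R$, which exist a.e. The matrices $L_n(\mu)$ are Hermitian for a.e.\ $\mu$, since $A_n$ is compact. The matrix $\pi^{-1}\Im L(\mu)$ is the density of the absolutely continuous part of $\Gamma E_A(\cdot)\Gamma^*$, where $E_A$ is the spectral measure of $A$. By simplicity it has rank at most one a.e. Let $\Pi(\mu)$ be the orthogonal projection onto $\ker\Im L(\mu)$.

We may assume that the Hermitian matrix $\Pi L\Pi$ is invertible on the range of $\Pi$ a.e. Indeed, replacing $J$ by $J+\epsilon$ replaces $L$ by $L+\epsilon$ and leaves $\Pi$ unchanged. For each $\mu$, invertibility fails for at most $N$ real values of $\epsilon$. By Fubini's theorem, almost every small $\epsilon$ works for a.e.\ $\mu$. Consequently,
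\begin{equation}\label{inertia}
n_+(\Pi L\Pi)+n_-(\Pi L\Pi)\geq N-1\quad\text{a.e.}
\end{equation}

The identity
\begin{equation}\label{cayley}
\|(L+i)v\|^2-\|(L-i)v\|^2=4(v,(\Im L)v),\qquad v\in\C^N,
\end{equation}
and its analog for $L_n$ show that $\Theta$ and $\Theta_n$ are contractions. In the upper half-plane, $\Theta_n\to\Theta$ pointwise. Since the Poisson kernels span a dense subspace of $L^1(\R)$, the boundary values converge in the weak-$*$ topology of $L^\infty$.

Let $Y=(L+i)\Pi$, and let $S\subseteq\Sigma$ be a measurable set on which $L$ is bounded. Then $\Theta_nY\to\Theta Y$ weakly in $L^2(S)$, where matrices carry the Hilbert--Schmidt norm. By \eqref{cayley}, $\|\Theta_nY\|\leq\|Y\|=\|\Theta Y\|$ pointwise, so the convergence in $L^2(S)$ is strong. Put $X_n=(L_n+i)^{-1}Y$. It follows that, in measure on $\Sigma$,
\[
X_n=\frac{Y-\Theta_nY}{2i}\to\Pi,\qquad L_nX_n=\frac{Y+\Theta_nY}2\to L\Pi,\qquad X_n^*L_nX_n\to\Pi L\Pi.
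\]
Hence, outside subsets $\Sigma_n\subset\Sigma$ with $|\Sigma_n|\to0$,
\[
n_\pm(L_n)\geq n_\pm(X_n^*L_nX_n)\geq n_\pm(\Pi L\Pi).
\]
Let $k=n_-(\Pi L\Pi)-n_-(J)$, an integer-valued function independent of $n$. By \eqref{A3} and \eqref{inertia}, $k\leq\eta_n\leq k+1$ on $\Sigma\setminus\Sigma_n$. Part $(i)$ then gives $k\leq\eta\leq k+1$ a.e.\ on $\Sigma$. Therefore
\[
\varphi(\eta_n)-\varphi(\eta)=[\varphi(k+1)-\varphi(k)](\eta_n-\eta)\quad\text{on }\Sigma\setminus\Sigma_n.
\]
Both sides are uniformly bounded on $\Sigma$, so another application of $(i)$ completes the proof.
\end{proof}

\begin{definition}\label{admissible}
Assume \eqref{T} and $H,H^{(0)}\geq I$. A real-valued $\Phi\in\cA$ is \emph{admissible} if $\Phi(H)-\Phi(H^{(0)})\in\cB_1$ and there is $\Lambda\in(1,\infty]$ such that $\Phi'<0$ on $[0,\Lambda)$ and $\Phi=0$ on $[\Lambda,\infty)$. We denote by $\cF$ the set of bounded Borel functions $f\in L^1(\R)$ with $|f|\leq C|\Phi'|$ on $(0,\infty)$ for some admissible $\Phi$.
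\end{definition}

By \eqref{T}, $\cF$ contains all bounded Borel functions of compact support. If $K\in\cB_1$, it contains $f/(\lambda^2+1)$ for every bounded Borel function $f$. More generally, if $(H+I)^{-s}-(H^{(0)}+I)^{-s}\in\cB_1$ for some $s>0$, it contains $f/(1+|\lambda|)^{1+s}$.

\begin{lemma}\label{criterion}
Assume \eqref{T}, let the operators be normalized, and suppose that $\|K_R-K\|\to0$. Then
\begin{equation}\label{weak}
\lim_{R\to\infty}\int_\R\xi_R\,f\,d\lambda=\int_\R\xi\,f\,d\lambda,\qquad f\in\cF.
\end{equation}
On the half-line one has, more generally,
\begin{equation}\label{law}
\lim_{R\to\infty}\int_\R\varphi(\xi_R)\,f\,d\lambda=\int_\R\varphi(\xi)\,f\,d\lambda,\qquad f\in\cF,\ \varphi\in\cP.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi$ be admissible and $R_n\to\infty$. The operators $A_n=\Phi(H^{(0)}_{R_n})$ are compact. They converge strongly to $A=\Phi(H^{(0)})$ by \eqref{strong}, because $x\mapsto\Phi(1/x)$ extends continuously to $[0,1]$ with value $0$ at $0$. By Lemma \ref{trace}\,$(i)$,
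\[
\Phi(H_{R_n})-A_n\to\Phi(H)-A\quad\text{in }\cB_1.
\]
On the half-line, $A|_{(\ker A)^\perp}$ has simple spectrum, since $H^{(0)}$ does and $\Phi$ is injective on $[0,\Lambda)$. Apply Lemma \ref{abstract}, substitute $\mu=\Phi(\lambda)$, and use \eqref{A4}.
\end{proof}

We can now prove the principal result.

\begin{theorem}\label{main}
Let $\Omega=(0,\infty)$ and assume \eqref{T}. If $\beta=0$, assume $W_-\in\Lu$, or merely \eqref{U}. If $\beta\neq0$, assume $W\in\Lu$. Then the following are equivalent:\\
$(i)$ The limit relation \eqref{C} holds.\\
$(ii)$ In the case $\beta=0$, $H$ is bounded from below. In the case $\beta\neq0$, $V$ satisfies \eqref{O}.\\
$(iii)$ After any sufficiently large constant is added to $W$, the operators are normalized and \eqref{weak}, \eqref{law} hold.

In particular, if $(ii)$ holds and the resolvent difference of $H$ and $H^{(0)}$ is trace class, then \eqref{1.3} holds for every bounded Borel function $f$.
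\end{theorem}

\begin{proof}
Condition \eqref{U} holds in all cases by Lemma \ref{background}. By uniform approximation, \eqref{T} implies that $f(H)-f(H^{(0)})$ is compact for every continuous $f$ vanishing at infinity. So $K$ is compact whenever $H,H^{(0)}\geq I$. Thus $(ii)$ implies $(iii)$ by Lemma \ref{criterion}, combined with Lemma \ref{dirichlet} if $\beta=0$ and with Lemmas \ref{forms} and \ref{oscillating} if $\beta\neq0$. The trace formula \eqref{A5} shows that $(iii)$ implies $(i)$. It remains to deduce $(ii)$ from $(i)$.

\smallskip
\emph{Step 1: $H$ is bounded from below.} We may assume $H^{(0)},H_R^{(0)}\geq I$, using Lemma \ref{forms} with $V=0$ if $\beta\neq0$. By \eqref{T}, the negative spectrum of $H$ is discrete. Choose $\lambda_0<0$ and $0\leq f\in C_0^\infty((-\infty,0)\setminus\sigma(H))$ with $f(\lambda_0)=1$. Then \eqref{C} says that $\tr f(H_R)\to0$.

Suppose $H$ is not bounded from below. Then the solution of $\tau\psi=\lambda_0\psi$ satisfying the boundary condition at $0$ has infinitely many zeros. Its Pr\"ufer angle is continuous and tends to infinity, so the solution satisfies the second condition in \eqref{bc} for arbitrarily large $R$. For these $R$ we have $\tr f(H_R)\geq1$, a contradiction. This settles the case $\beta=0$.

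\smallskip
\emph{Step 2: for $\beta\neq0$, one has $\gamma-\gamma^{(0)}\to0$.} Let $b=\cot\beta$. Add a constant to $W$ so that $H,H^{(0)},H_R^{(0)}\geq2I$ and Lemma \ref{background}\,$(ii)$ applies. Use \eqref{C} with $0\leq f\in C_0^\infty((-2,2))$ equal to $1$ on $[-1,1]$. It shows that $H_R$ has no spectrum in $[-1,1]$ for large $R$. Take $\Phi\in\cA$ with $\Phi(\lambda)=1/\lambda$ for $|\lambda|\geq1$. By Lemma \ref{trace}\,$(ii)$ and \eqref{robin},
\[
a\Big(1-\frac1\gamma\Big)-a^{(0)}\Big(1-\frac1{\gamma^{(0)}}\Big)\to0\quad\text{at infinity}.
\]
The functions $a$, $a^{(0)}$ do not depend on $\beta$, and Lemma \ref{dirichlet} gives $a-a^{(0)}\to0$. Since $a^{(0)}$ and $\gamma^{(0)}$ lie between positive constants, $\gamma-\gamma^{(0)}\to0$ follows.

\smallskip
\emph{Step 3: $V$ satisfies \eqref{O}.} Put $d=g-g^{(0)}$. By \eqref{ode}, $2\gamma=1+g'+2bg$, so Step 2 reads
\begin{equation}\label{dlimit}
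d'+2bd\to0.
\end{equation}
The last identity in \eqref{ode} gives
\[
\big(a-a^{(0)}\big)'+\frac{a-a^{(0)}}{g^{(0)}}=\Big(1+\frac a{g\,g^{(0)}}\Big)d.
\]
The integral of the left-hand side over $[x,x+1]$ tends to zero, and the factor multiplying $d$ is at least $1$. Hence $\min_{[x,x+1]}|d|\to0$. Integrating $(e^{2by}d(y))'$ from a point where this minimum is attained, we obtain $d\to0$ from \eqref{dlimit}, and then $d'\to0$. Since $m=(1+g')/(2g)$, Lemma \ref{background}\,$(ii)$ now yields $m-m^{(0)}\to0$. Finally, $m^{(0)}$ is bounded on $[2,\infty)$ and
\[
V=\big(m-m^{(0)}\big)'+\big(m-m^{(0)}\big)\big(m+m^{(0)}\big).
\]
Integration over $[x,x+h]$ gives \eqref{O}.
\end{proof}

\begin{corollary}\label{values}
Suppose \eqref{law} holds. Then \eqref{1.5} and \eqref{1.6} hold, and
\begin{equation}\label{defect}
\lim_{R\to\infty}\int_\R|\xi_R-\xi|\,f\,d\lambda=2\int_\R\{\xi\}(1-\{\xi\})\,f\,d\lambda,\qquad0\leq f\in\cF.
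\end{equation}
In particular, for a bounded Borel set $S$, one has $\xi_R\to\xi$ in the norm of $L^1(S)$ if and only if $\xi$ is integer-valued a.e.\ on $S$.
\end{corollary}

\begin{proof}
Since $\cF\subset L^1$, constants may be added to $\varphi$ in \eqref{law}. The choice $\varphi(x)=(1-|x-k|)_+$ gives \eqref{1.5}. On the set where $k\leq\xi<k+1$, integrality of $\xi_R$ implies
\[
|\xi_R-\xi|=(1-\{\xi\})\,|\xi_R-k|+\{\xi\}\,|\xi_R-k-1|.
\]
So \eqref{law} proves \eqref{defect} with both integrals restricted to this set. To sum over $k$, use \eqref{law} with $\varphi(x)=|x|$, which gives
\[
\limsup_{R\to\infty}\int_{|\xi|\geq M}|\xi_R-\xi|\,f\,d\lambda\leq2\int_{|\xi|\geq M}|\xi|\,f\,d\lambda.
\]
The right-hand side tends to zero as $M\to\infty$. Taking $f=\chi_S$ in \eqref{defect} gives \eqref{1.6}.
\end{proof}

The next theorem covers the line as well. Part $(ii)$ contains the convergence statement \eqref{1.3} of \cite{GN12}, \cite{MN17}, and \cite{CINP}.

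\begin{theorem}\label{allbc}
Let $\Omega$ be the half-line or the line, with any of the boundary conditions in Hypothesis \ref{hyp}, and let $W_-\in\Lu$.\\
$(i)$ If \eqref{T} and \eqref{O} hold, then after normalization \eqref{weak} holds, and on the half-line so does \eqref{law}.\\
$(ii)$ If $V\in L^1(\Omega)$, then \eqref{T} and \eqref{O} hold. The conclusions of $(i)$ then extend to all Borel functions $f$ with $|f|\leq w$, where $w:\R\to(0,\infty)$ is nonincreasing and
\begin{equation}\label{weight}
\int_1^\infty w(\lambda)\lambda^{-1/2}\,d\lambda<\infty.
\end{equation}
\end{theorem}

\begin{proof}
Part $(i)$ follows from Lemmas \ref{forms}, \ref{oscillating}, and \ref{criterion}.

In $(ii)$, condition \eqref{O} is clear, and we normalize as in Lemma \ref{forms}. Put $v=|V|^{1/2}$. Since $G_R$ and $G_R^{(0)}$ are uniformly bounded from $L^2$ to $L^\infty$, the operators $vG_R$ and $vG_R^{(0)}$ are uniformly bounded in the Hilbert--Schmidt norm. By \eqref{second}, $K_R=-(vG_R)^*\sgn(V)\,vG_R^{(0)}$ is bounded in $\cB_1$. Hence its limit $K$ is trace class, and \eqref{T} holds.

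We control high energies by the coupling constant argument of Birman and Solomyak \cite{BS75}. The eigenvalues $\lambda_j(s)$ and normalized eigenfunctions $\phi_j(s)$ of $q_{R,s}$ can be chosen analytic in $s$, and $\lambda_j'(s)=\int V|\phi_j(s)|^2$ \cite[Sect.\ VII.4]{Ka80}. Let $\Lambda\geq1$. By \eqref{coercive} and \eqref{sobolev}, every unit vector $u$ in the span of the $\phi_j(s)$ with $\lambda_j(s)\leq\Lambda$ satisfies $|u(x)|^2\leq C\Lambda^{1/2}$. Taking the supremum over $u$ gives $\sum_{\lambda_j(s)\leq\Lambda}|\phi_j(s,x)|^2\leq C\Lambda^{1/2}$. Therefore
\begin{align*}
\int_{-\infty}^\Lambda|\xi_R|\,d\lambda&\leq\sum_j\big|\min(\lambda_j(1),\Lambda)-\min(\lambda_j(0),\Lambda)\big|\\
&\leq\int_0^1\sum_{\lambda_j(s)\leq\Lambda}|\lambda_j'(s)|\,ds\leq C\|V\|_{L^1}\Lambda^{1/2}.
\end{align*}
By \eqref{weak}, $\xi$ obeys the same bound. Thus
\[
\int_{2^n}^\infty(|\xi_R|+|\xi|)\,w\,d\lambda\leq C\sum_{j\geq n}2^{j/2}w(2^j),
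\]
which tends to zero as $n\to\infty$ by \eqref{weight}. Since $|\varphi(x)|\leq C|x|$ for $\varphi\in\cP$, the assertion reduces to the case of compactly supported $f$, which is covered by $(i)$.
\end{proof}

\begin{remark}
Condition \eqref{weight} cannot be weakened. On the half-line with $W=0$ and $\alpha=0$, $\pi\xi(k^2)$ is the argument of the Jost function (see \cite[Sect.\ 2 and App.\ A]{GN12}). That function equals $1+k^{-1}\int_0^\infty\sin(kx)e^{ikx}V(x)\,dx+O(k^{-2})$. The Riemann--Lebesgue lemma gives
\[
\xi(\lambda)=\frac1{2\pi\lambda^{1/2}}\bigg(\int_0^\infty V\,dx+o(1)\bigg),\qquad\lambda\to\infty.
\]
So if $\int V\neq0$ and \eqref{weight} fails, $\xi w$ is not even integrable.
\end{remark}

\begin{example}\label{ex}
On the half-line, let $V,W\in\Lu$, and suppose $V=Q'$ with $Q\in L^1$. Then $K\in\cB_1$ after normalization. To see this, note that $G$ and $G^{(0)}$ map $L^2$ boundedly into $H^1$. By the differential equation, they also map it boundedly into the bounded functions with bounded derivative. With $u=Gf$ and $v=G^{(0)}h$, integration by parts gives
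\[
(f,Kh)=-\int_0^\infty V\ol uv=Q(0)\ol{u(0)}v(0)+\int_0^\infty Q\big(\ol{u'}v+\ol uv'\big).
\]
As $|Q|^{1/2}\in L^2$, this writes $K$ as a rank-one operator plus two products of Hilbert--Schmidt operators.

For $V(x)=\sin(x^3)$ one can take $Q(x)=O(x^{-2})$, and \eqref{O} holds. Hence \eqref{1.3} holds for all $\beta$ and all bounded Borel $f$, although $V$ does not decay. For
\[
V=\sum_{n\geq1}4^n\big(\chi_{(n-4^{-n},\,n)}-\chi_{(n,\,n+4^{-n})}\big)
\]
one again has $Q\in L^1$, but \eqref{O} fails. By Theorem \ref{main}, $\xi_R\to\xi$ vaguely if and only if $\beta=0$.
\end{example}

\appendix

\section{Properties of Spectral Shift Functions}\label{sA}

Let $A,B$ be bounded and self-adjoint with $B-A\in\cB_1$. By Krein's theorem \cite[Ch.\ 8]{Ya92}, there is a unique real-valued $\xi(\cdot\,;B,A)\in L^1(\R)$ such that for all $F\in C^\infty(\R)$ the operator $F(B)-F(A)$ is trace class and
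\begin{equation}\label{A1}
\tr[F(B)-F(A)]=\int_\R F'(\mu)\,\xi(\mu;B,A)\,d\mu.
\end{equation}
It vanishes outside the convex hull of $\sigma(A)\cup\sigma(B)$, and its modulus is at most $\rank(B-A)$. If $B'$ is another self-adjoint operator with $B'-A\in\cB_1$, then
\begin{equation}\label{A2}
\|\xi(\cdot\,;B',A)-\xi(\cdot\,;B,A)\|_{L^1}=\|\xi(\cdot\,;B',B)\|_{L^1}\leq\|B'-B\|_1.
\end{equation}

Suppose $A$ is compact. Then $\xi(\mu;B,A)$ equals $n_+(B-\mu)-n_+(A-\mu)$ for a.e.\ $\mu>0$, and $n_-(A-\mu)-n_-(B-\mu)$ for a.e.\ $\mu<0$. Let $B=A+\Gamma^*J^{-1}\Gamma$ and $L(\mu)=J+\Gamma(A-\mu)^{-1}\Gamma^*$, with $\Gamma$ and $J$ as in the proof of Lemma \ref{abstract}. For $\mu\notin\sigma(A)\cup\sigma(B)\cup\{0\}$, taking Schur complements shows that
\[
\begin{pmatrix}A-\mu&\Gamma^*\\ \Gamma&-J\end{pmatrix}
\]
is congruent both to $(B-\mu)\oplus(-J)$ and to $(A-\mu)\oplus(-L(\mu))$. So $L(\mu)$ is invertible. Comparing $n_+$ for $\mu>0$ and $n_-$ for $\mu<0$ gives the Birman--Schwinger formula
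\begin{equation}\label{A3}
\xi(\mu;B,A)=n_-(L(\mu))-n_-(J)\quad\text{for a.e.\ }\mu.
\end{equation}

Finally, assume \eqref{T} and $H,H^{(0)}\geq I$. For $\Phi$ and $\Lambda$ as in Definition \ref{admissible}, the invariance principle defines
\begin{equation}\label{A4}
\xi(\lambda)=-\xi\big(\Phi(\lambda);\Phi(H),\Phi(H^{(0)})\big),\qquad0<\lambda<\Lambda,
\end{equation}
with $\xi=0$ on $(-\infty,0]$. Then $\xi=0$ on $(-\infty,1)$ and $\xi\Phi'\in L^1((0,\Lambda))$. Every $f\in C_0^\infty((0,\Lambda))$ equals $F\circ\Phi$ on $[0,\infty)$ for some smooth $F$, so \eqref{A1} gives
\begin{equation}\label{A5}
\tr\big[f(H)-f(H^{(0)})\big]=\int_\R f'\xi\,d\lambda.
\end{equation}
This identity and the vanishing below $1$ determine $\xi$ on $(-\infty,\Lambda)$. Hence $\xi\in L^1_{\rm loc}(\R)$ is independent of $\Phi$, and \eqref{A5} holds for all $f\in C_0^\infty(\R)$. By the same uniqueness argument, \eqref{A4} holds for $\xi_R$ and the pair $(H_R,H_R^{(0)})$ in the normalized case.

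\section{Necessity of the Condition on the Background}\label{sB}

One might hope that, with a Dirichlet condition at $R$, convergence holds for every resolvent comparable pair of semibounded operators. We show that it does not, and that \eqref{U} describes exactly the backgrounds for which it does.

\begin{theorem}\label{sharp}
Let $\Omega=(0,\infty)$, $\beta=0$, and $H^{(0)}\geq I$. If \eqref{U} fails, there is a real-valued $V\in L^1_{\rm loc}([0,\infty))$ such that $H$ is strictly positive and $K\in\cB_1$, but \eqref{C} fails.
\end{theorem}

\begin{proof}
There are $c\in(0,1]$ and intervals $I_n=(R_n,R_n')$ with $R_n\to\infty$ such that
\[
\omega_n:=\omega^{(0)}(R_n,R_n')\to0,\qquad\kappa^{(0)}(R_n,R_n')\geq c.
\]
By \eqref{ode}, the last inequality implies $a^{(0)}(R_n)\geq c$ and $\int_{I_n}1/g^{(0)}\geq c$. Decrease $R_n'$ so that $\int_{I_n}1/g^{(0)}=c$. Pass to a subsequence so that the $I_n$ are disjoint and $\sum_n\omega_n^{1/2}<\infty$. Write $\chi_n=\chi_{I_n}$. Testing \eqref{green} against $\chi_n(g^{(0)})^{1/2}$ gives
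\begin{equation}\label{B1}
\int_{I_n}g^{(0)}\leq e^{c/2}\omega_n.
\end{equation}

Let $r_n$ bisect $I_n$ with respect to the measure $dx/g^{(0)}$. Choose a smooth real function $\zeta$, supported in $\bigcup_nI_n$, such that
\[
|\zeta|\leq\frac12,\qquad\int_{R_n}^{r_n}\frac\zeta{g^{(0)}}=\frac c8=-\int_{r_n}^{R_n'}\frac\zeta{g^{(0)}}.
\]
Then $\theta(x)=\int_0^x\zeta/g^{(0)}$ is bounded and vanishes outside $\bigcup_nI_n$. Define
\[
\psi_\mp=(1+\zeta)^{-1/2}e^{\pm\theta/2}\psi^{(0)}_\mp.
\]
These functions have locally absolutely continuous derivatives. In the notation \eqref{defs}, $g=g^{(0)}/(1+\zeta)$ and $t=e^{-\theta}t^{(0)}$, so their Wronskian $-gt'/t$ equals $1$. Hence both solve $\tau\psi=0$ with $V=\psi_-''/\psi_--W$.

The solution $\psi_-$ is positive, satisfies the boundary condition at $0$, and is not in $L^2$. So $\tau$ is in the limit point case and $H\geq0$. The kernel \eqref{green} is at most $CG^{(0)}(x,y)$ and therefore defines a bounded inverse $G$ of $H$. Thus $H\geq C^{-1}I$, and \eqref{B} remains valid.

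The operator $\chi_nG$ is the sum of $\chi_nG\chi_n\geq0$, whose trace is $\int_{I_n}g$, and two rank-one operators of norm at most $\|\chi_nG\|\leq C\|\chi_nG^{(0)}\|\leq C\omega_n^{1/2}$. By \eqref{B1}, $\sum_n\|\chi_nG\|_1<\infty$, and the same holds for $G^{(0)}$. With $X=\sum_n\chi_n$ we get $XK\in\cB_1$. Since $(I-X)K(I-X)=0$, it follows that $K\in\cB_1$.

Finally, $\theta(r_n)=c/8$, so
\[
\big|a(r_n)-e^{-c/8}a^{(0)}(r_n)\big|\leq C\sum_jt^{(0)}(r_n)\int_{I_j\cap(0,r_n)}\big(\psi_-^{(0)}\big)^2.
\]
The $j$th term is at most $\int_{I_j}g^{(0)}$ and tends to zero as $n\to\infty$. By \eqref{B1} and dominated convergence, the sum tends to zero. On the other hand, $a^{(0)}(r_n)\geq e^{-c}a^{(0)}(R_n)\geq ce^{-c}$. Hence $a^{(0)}(r_n)-a(r_n)$ does not tend to zero. This difference is $\tr\Delta_{r_n}(\Phi)$ for any $\Phi\in\cA$ that equals $1/\lambda$ for $\lambda\geq\min(1,\inf\sigma(H))$. By Lemma \ref{trace}\,$(ii)$, \eqref{C} fails.
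\end{proof}

\begin{example}
Condition \eqref{U} fails for some smooth $W$. Let $I_n=(n,n+2^{-n})$, $n\geq1$. Choose a smooth function $g^{(0)}$ with $0<g^{(0)}\leq1/2$, equal to $1/2$ outside $\bigcup_nI_n$, and with $\int_{I_n}1/g^{(0)}\geq1$. Put
\[
\psi^{(0)}_\mp(x)=g^{(0)}(x)^{1/2}\exp\bigg(\pm\frac12\int_0^x\frac1{g^{(0)}}\bigg),\qquad W=\frac{(\psi_-^{(0)})''}{\psi_-^{(0)}},\qquad\alpha=\frac{3\pi}4.
\]
As in the last proof, $H^{(0)}\geq0$ and its Green's function is given by \eqref{green}. Since $G^{(0)}(x,y)\leq\frac12e^{-|x-y|}$, we have $H^{(0)}\geq I$ and $\omega^{(0)}(n,n+2^{-n})\leq2^{-n}$. But $g^{(0)}=1/2$ on $[n-\frac12,n]$, so
\[
a^{(0)}(n)\geq\frac12\int_0^{1/2}e^{-2s}\,ds=\frac{1-e^{-1}}4,\qquad\kappa^{(0)}(n,n+2^{-n})\geq\frac{(1-e^{-1})^2}4.
\]
\end{example}

\end{document}
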